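\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\epsilon}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\hhat}{\widehat{h}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}

\title[A height gap and Fermat's little theorem]
{A height gap in $\GL_d(\Qbar)$ and Fermat's little theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G50, 20G15, 20H20}

\begin{document}

\begin{abstract}
Breuillard's height gap theorem bounds the normalized height of a finite set
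$F\subset\GL_d(\Qbar)$ from below by a constant $\e_d>0$, unless $F$ generates a
virtually solvable group. We give a short elementary proof. It applies the product
formula to one determinant of traces of $p$-th powers, which vanishes modulo $p$ by
Fermat's little theorem. The set $F$ need not be symmetric, and a refinement of the
argument gives $\e_d=(2d)^{-8d}$.
\end{abstract}

\maketitle

\section{Introduction}

The height gap theorem of E.~Breuillard \cite{Bre} answers a Lehmer-type question for
groups of matrices. An algebraic number can have arbitrarily small positive height. In
contrast, the height of a finite subset of $\GL_d(\Qbar)$ is bounded away from zero in
terms of $d$ alone, as soon as the group it generates is not virtually solvable. This
theorem underlies the uniform Tits alternative \cite{BreTits}, the arithmetic Margulis
lemma \cite{FHR} and uniform spectral gaps for linear groups \cite{BB}.

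We know of two earlier proofs. Breuillard's combines local estimates in semisimple
groups with the theorems of Bilu \cite{Bil} and Zhang \cite{Zha} on points of small
height. Chen, Hurtado and Lee \cite{CHL} found a shorter one. It uses Thom's almost
laws \cite{Tho}, Borel's theorem on word maps \cite{Bor}, the escape lemma of
Eskin--Mozes--Oh \cite{EMO}, and inequalities of Bochi and Breuillard for norms of
products of matrices \cite{Boc,Bre}.

The proof in this article assumes none of these results. We work only with eigenvalues,
so there is no unitary approximation, no conjugation into good position and no division
into cases. Beyond linear algebra and the product formula, we need only the textbook
fact that a non-solvable connected complex algebraic group contains a nontrivial image
of $\SL_2(\C)$, together with the list of representations of $\SL_2(\C)$.

\subsection{Definitions}

For a place $v$ of a number field $K$, we normalize $|\cdot|_v$ to extend the usual real
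or $\ell$-adic absolute value of $\Q$, and we put $w_v=[K_v:\Q_v]/[K:\Q]$. Give $K_v^d$
the Euclidean norm if $v$ is archimedean and the maximum norm otherwise, and write
$\|\cdot\|_v$ for the resulting operator norm. The \emph{heights} of $\lambda\in K$ and
of $A\in\GL_d(K)$ are
\[
h(\lambda)=\sum_v w_v\log^+|\lambda|_v,\qquad h(A)=\sum_v w_v\log^+\|A\|_v,
\]
where $\log^+x=\log\max(1,x)$. They do not change when $K$ is enlarged.

Let $F\subset\GL_d(\Qbar)$ be finite. We write $F^n$ for the set of products of $n$
elements of $F$, and $F^{\le n}=\{I_d\}\cup F\cup\dots\cup F^n$. As in \cite{CHL}, the
height and the \emph{normalized height} of $F$ are
\[
h(F)=\max_{A\in F}h(A),\qquad \hhat(F)=\lim_{n\to\infty}\frac{h(F^n)}{n},
\]
the limit existing by subadditivity. We prove Breuillard's theorem in the following form.

\begin{theorem}\label{thm:gap}
For every $d\ge1$ there is $\e_d>0$ such that each finite set $F\subset\GL_d(\Qbar)$
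satisfies one of the following:
\begin{enumerate}
\item the group generated by $F$ is virtually solvable;
\item $\hhat(F)>\e_d$.
\end{enumerate}
\end{theorem}

\begin{remark}
The proof is effective. In Section~\ref{sec:explicit} we refine it to obtain
$\e_d=(2d)^{-8d}$.
\end{remark}

\begin{remark}
Unlike \cite{CHL}, we do not assume that $F=F^{-1}$. In \cite{Bre} the maximum over $F$
is taken separately at each place. That height is at least as large as ours, so
Theorem~\ref{thm:gap} holds for it too. What we actually find is a word of bounded length
with an eigenvalue whose height is bounded below, a statement that \cite{Bre} deduces
from the height gap. We do not reprove the other main result of \cite{Bre}, which
compares $\hhat(F)$ with the height of a conjugate of $F$.
\end{remark}

\subsection{Idea of the proof of Theorem \ref{thm:gap}}

Given $d\times d$ matrices $A_1,\dots,A_N$ and $B_1,\dots,B_N$ and an integer $q\ge1$, put
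\begin{equation}\label{eq:Delta}
\Delta_q=\det\Big(\Tr\big((A_iB_j)^q\big)\Big)_{1\le i,j\le N}.
\end{equation}
Take $N=d^2+1$. The $A_i$ are then linearly dependent, so $\Delta_1=0$.

To see the mechanism, suppose that all entries are algebraic integers. For a prime $p$ we
have $\Tr(X^p)\equiv(\Tr X)^p$ modulo $p$, and therefore
\[
\Delta_p\equiv\Delta_1^{\,p}=0\pmod p.
\]
If $\Delta_p\neq0$, the absolute values of its Galois conjugates thus have geometric mean
at least $p$. But if the eigenvalues of the $A_iB_j$ have very small height, this mean
cannot be much larger than $N!\,d^N$. For a fixed prime $p>2\,N!\,d^N$ we reach a
contradiction, whatever the degree of the number field.

It remains to find short words $A_i,B_j$ in $F$ with $\Delta_p\ne0$. A computation in
$\SL_2$ produces suitable matrices in the Zariski closure of the group generated by $F$,
and a dimension count replaces them by short words.

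Two of the tools are borrowed. The use of $p$-th power congruences to bound heights goes
back to Dobrowolski \cite{Dob}. The form we need, Lemma~\ref{lem:fermat}, is the first
step in the elementary proofs of Zhang's theorem by Schmidt \cite{Sch} and
Bombieri--Zannier \cite{BZ}; see \cite[Section~4.2]{BG}. Passing to short words is the
idea of escape from subvarieties \cite{EMO}, and a proof of escape by linearization, as in
Lemma~\ref{lem:span}, appears in Becker--Breuillard \cite[Lemma~3.1]{BB}. We prove both
lemmas in full. The new ingredient is the determinant \eqref{eq:Delta}. Breuillard applies
Zhang's theorem to matrix coefficients, whose heights are hard to control. The identity
$\Delta_1=0$ is a relation among eigenvalues, whose heights are controlled directly by
$\hhat(F)$.

\subsection{Organization of the article}

Section~\ref{sec:background} contains two short lemmas on heights.
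Theorem~\ref{thm:gap} is proved in Section~\ref{sec:proof}.
Section~\ref{sec:explicit}, which is not needed for that proof, improves the constant.

\section{Background}\label{sec:background}

\subsection{Heights}

The \emph{product formula} states that $\sum_v w_v\log|x|_v=0$ for every
$x\in K^\times$; see \cite[Chapter~1]{BG}. With our normalization we also have, for every
prime $p$,
\begin{equation}\label{eq:weights}
\sum_{v\mid\infty}w_v=1,\qquad \sum_{v\nmid\infty}w_v\log|p|_v=-\log p.
\end{equation}

\begin{lemma}\label{lem:eigen}
If $\lambda$ is an eigenvalue of a matrix $A\in F^{\le n}$, then
$h(\lambda)\le n\,\hhat(F)$.
\end{lemma}

\begin{proof}
The case $A=I_d$ is trivial, so let $A\in F^k$ with $1\le k\le n$. Take $K$ containing
$\lambda$ and the entries of $A$. Evaluating $A^m$ on an eigenvector gives
$|\lambda|_v^m\le\|A^m\|_v$ for all $v$. Hence $m\,h(\lambda)\le h(A^m)\le h(F^{km})$.
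Divide by $m$ and let $m\to\infty$.
\end{proof}

\subsection{Fermat's little theorem}

For a tuple $x=(x_1,\dots,x_m)$ we write $x^p=(x_1^p,\dots,x_m^p)$.

\begin{lemma}\label{lem:fermat}
Let $f\in\Z[x_1,\dots,x_m]$ have degree at most one in each variable, and let $C$ be the
sum of the absolute values of its coefficients. If $p$ is prime and
$\lambda\in\Qbar^{\,m}$ satisfies $f(\lambda)=0$ and $f(\lambda^p)\neq0$, then
\[
p\sum_{i=1}^m h(\lambda_i)\ge\log\frac pC.
\]
\end{lemma}

\begin{proof}
The polynomials $f(x^p)$ and $f(x)^p$ agree modulo $p$. So $f(x^p)=f(x)^p+p\,g(x)$, where
$g$ has integer coefficients and degree at most $p$ in each variable. Put
\[
Q=f(\lambda^p)=p\,g(\lambda).
\]
Estimating the first expression at the archimedean places and the second at the others,
we get
\[
\log|Q|_v\le p\sum_{i=1}^m\log^+|\lambda_i|_v+
\begin{cases}\log C&\text{if }v\mid\infty,\\ \log|p|_v&\text{if }v\nmid\infty.\end{cases}
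\]
Since $Q\ne0$, the product formula and \eqref{eq:weights} give
$0\le p\sum_i h(\lambda_i)+\log C-\log p$.
\end{proof}

\section{Proof of Theorem \ref{thm:gap}}\label{sec:proof}

Regard $\Qbar$ as a subfield of $\C$. From now on we assume that the group $\Gamma$
generated by $F$ is not virtually solvable, and we let $G$ be its Zariski closure in
$\GL_d(\C)$. We first show that the determinant \eqref{eq:Delta} does not vanish
identically on $G$.

\begin{lemma}\label{lem:nonzero}
If $p\ge N$, there are $A_1,\dots,A_N,B_1,\dots,B_N\in G$ with $\Delta_p\neq0$.
\end{lemma}

\begin{proof}
The identity component of $G$ has finite index, so it is not solvable, and neither is its
Lie algebra. By Levi's theorem this Lie algebra contains a nonzero semisimple subalgebra,
and hence a copy of $\mathfrak{sl}_2(\C)$. This copy integrates to a nontrivial
representation $\rho\colon\SL_2(\C)\to G\subset\GL_d(\C)$, which is a direct sum of
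symmetric powers of the standard representation. (For these facts see \cite{FH}.) Put
\[
u_t=\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad
b=\begin{pmatrix}1&0\\1&1\end{pmatrix},\qquad
P(t)=\Tr\big(\rho(u_tb)^p\big).
\]
Then $P$ is a polynomial. For $t>0$ the matrix $u_tb$ has trace $t+2$, so its eigenvalues
are $\mu$ and $\mu^{-1}$ with $\mu>t+1$. The eigenvalues of $\rho(u_tb)$ are integer
powers of $\mu$, and at least one exponent is positive. Thus $P(t)\ge\mu^p>t^p$ for all
$t>0$, and $P$ has degree $m\ge p$.

The matrix $\big(P(s+t)\big)_{0\le s,t\le m}$ is invertible. Indeed, write
$\partial P(t)=P(t+1)-P(t)$. Taking successive differences of rows and of columns turns
the matrix into $\big((\partial^{s+t}P)(0)\big)$, whose entries are zero for $s+t>m$ and
nonzero for $s+t=m$. Since $m\ge N$, some $N\times N$ minor $\det\big(P(s_i+t_j)\big)$ is
nonzero. This minor is $\Delta_p$ for $A_i=\rho(u_{s_i})$ and $B_j=\rho(u_{t_j}b)$.
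\end{proof}

The next lemma lets us pass from $G$ to words of bounded length.

\begin{lemma}\label{lem:span}
Let $\pi\colon\GL_d(\C)\to\GL_D(\C)$ be a representation with polynomial entries. Then
$\pi(G)$ lies in the linear span of $\pi(F^{\le D^2})$.
\end{lemma}

\begin{proof}
The spans $W_n$ of $\pi(F^{\le n})$ form an increasing chain in $M_D(\C)$, so
$W_n=W_{n+1}$ for some $n\le D^2$. For $A\in F$ we then have $\pi(A)W_n\subset W_n$, with
equality because $\pi(A)$ is invertible. As $W_n$ contains the identity, it contains
$\pi(\Gamma)$. As $\pi^{-1}(W_n)$ is Zariski closed, $W_n$ contains $\pi(G)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
Let $N=d^2+1$ and $C=N!\,d^N$, and let $p$ be the least prime greater than $2C$.

Let $\pi(X)=X^{\otimes p}$, a representation of dimension $D=d^p$. Being a homogeneous
polynomial of degree $p$, the function $\Tr(X^p)$ is a linear function of $\pi(X)$. Now
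$\pi(A_iB_j)=\pi(A_i)\pi(B_j)$, and in \eqref{eq:Delta} the matrix $A_i$ occurs only in
row $i$ and $B_j$ only in column $j$. So $\Delta_p$ is linear in each $\pi(A_i)$ and each
$\pi(B_j)$ separately. Start with the matrices given by Lemma~\ref{lem:nonzero}. By
Lemma~\ref{lem:span} we can replace them, one at a time, by elements of $F^{\le D^2}$
while keeping $\Delta_p\ne0$.

With this choice of $A_i,B_j\in F^{\le D^2}$, let $\lambda_{ij1},\dots,\lambda_{ijd}$ be
the eigenvalues of $A_iB_j$, listed with multiplicity. The polynomial
\[
f(x)=\det\big(x_{ij1}+\dots+x_{ijd}\big)_{1\le i,j\le N}
\]
in $N^2d$ variables is a sum of $C$ distinct squarefree monomials with coefficients
$\pm1$. We have $f(\lambda^p)=\Delta_p\neq0$. We also have $f(\lambda)=\Delta_1=0$, since
$N>d^2$ and a linear relation among the $A_i$ gives one among the rows of
$\big(\Tr(A_iB_j)\big)$. Lemmas~\ref{lem:fermat} and~\ref{lem:eigen} now yield
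\[
\log2<p\sum_{i,j,k}h(\lambda_{ijk})\le p\cdot N^2d\cdot2D^2\,\hhat(F).
\]
Since $p$, $N$ and $D$ depend only on $d$, the theorem follows.
\end{proof}

\section{Remarks about explicit estimates of $\e_d$}\label{sec:explicit}

The following question of Breuillard is recorded in \cite[Section~4]{CHL}.

\begin{question}\label{q:poly}
Can $1/\e_d$ be bounded by a polynomial in $d$?
\end{question}

No value of $\e_d$ is computed in \cite{Bre}. The estimate in \cite{CHL} depends on an
escape constant and on the length of an almost law, for which a doubly exponential bound
is indicated there. Our method gives the following.

\begin{theorem}\label{thm:explicit}
Suppose that a finite set $F\subset\GL_d(\Qbar)$ generates a group that is not virtually
solvable. Then some product of at most $8(2d)^{8d-8}$ elements of $F$ has an eigenvalue of
height greater than $1/(64d^7)$. Consequently $\hhat(F)>(2d)^{-8d}$.
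\end{theorem}

We make two changes to Section~\ref{sec:proof}: a smaller prime $p$ and a smaller
representation $\pi$. For the first, we enlarge the determinant so that a high power of
$p$ divides it. Playing such divisibility against Hadamard's inequality is familiar from
the proof of Dobrowolski's theorem by Cantor and Straus \cite{CS}.

\begin{lemma}\label{lem:power}
Let $N=2d^2$, let $p$ be prime, and let $A_i,B_j\in\GL_d(\Qbar)$ satisfy $\Delta_p\neq0$.
Then the eigenvalues $\lambda_{ijk}$ of the matrices $A_iB_j$ satisfy
\[
p\sum_{i,j,k}h(\lambda_{ijk})\ge d^2\log\frac{p}{2d^4}.
\]
\end{lemma}

\begin{proof}
Put $r=d^2$, and fix a place $v$ of a number field $K$ containing all the $\lambda_{ijk}$.
For each $i$, let $c_i$ be an element of $\{1\}\cup\{\lambda_{ijk}\}_{j,k}$ of largest
absolute value at $v$. Set $\mu_{ijk}=\lambda_{ijk}/c_i$, so that $|\mu_{ijk}|_v\le1$, and
consider the $N\times N$ matrices
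\[
T=\Big(\sum_k\mu_{ijk}\Big)_{i,j},\qquad M=\Big(\sum_k\mu_{ijk}^{\,p}\Big)_{i,j}.
\]
Then $T=\big(\Tr(c_i^{-1}A_iB_j)\big)$ has rank at most $r$. Since
$\Delta_p=(c_1\cdots c_N)^p\det M$, we have
\begin{equation}\label{eq:local}
\log|\Delta_p|_v\le p\sum_{i,j,k}\log^+|\lambda_{ijk}|_v+\log|\det M|_v.
\end{equation}

If $v$ is archimedean, Hadamard's inequality gives $|\det M|_v\le(d\sqrt N)^N=(2d^4)^r$.

If $v$ is non-archimedean, its valuation ring $\Ocal_v\subset K$ is a principal ideal
domain, so the rows of $T$ generate a free $\Ocal_v$-module of rank at most $r$. Hence
$T=UV$ for matrices $U,V$ over $\Ocal_v$ of sizes $N\times r$ and $r\times N$. Let $U',V'$
be obtained from $U,V$ by raising each entry to the power $p$. Since $x\mapsto x^p$ is a
ring endomorphism of $\Ocal_v/p\Ocal_v$ (the zero ring if $v\nmid p$), we have
\[
M=U'V'+pE
\]
for a matrix $E$ over $\Ocal_v$. Expand $\det M$ by linearity in the rows. A nonzero term
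takes at most $r$ rows from $U'V'$, and so at least $N-r=r$ rows from $pE$. Therefore
$|\det M|_v\le|p|_v^{\,r}$.

Now sum \eqref{eq:local} over all places with the weights $w_v$. The product formula and
\eqref{eq:weights} give $0\le p\sum h(\lambda_{ijk})+r\log(2d^4)-r\log p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
Necessarily $d\ge2$. Let $N=2d^2$, and use Bertrand's postulate to choose a prime $p$ with
$4d^4<p<8d^4$.

For $X\in\GL_d(\C)$ put $\chi(t)=\det(I_d-tX)=\sum_k(-1)^k\Tr(\Lambda^kX)\,t^k$. As formal
power series,
\[
\frac1{\chi(t)}=\sum_{m\ge0}\Tr(\Sym^mX)\,t^m,\qquad
-\frac{t\chi'(t)}{\chi(t)}=\sum_{m\ge1}\Tr(X^m)\,t^m.
\]
Comparing coefficients of $t^p$ gives the classical identity
\[
\Tr(X^p)=\sum_{k=1}^d(-1)^{k-1}k\,\Tr\big(\Lambda^kX\otimes\Sym^{p-k}X\big).
\]
So $\Tr(X^p)$ is a linear function of
$\pi(X)=\bigoplus_{k=1}^d\Lambda^kX\otimes\Sym^{p-k}X$. A monomial of degree $p-k$ in $d$
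variables is determined by its first $d-1$ exponents, each of which is less than $p$.
Hence $\pi$ has dimension
\[
D\le2^dp^{d-1}\le2(2d)^{4d-4}.
\]

As in Section~\ref{sec:proof}, Lemmas~\ref{lem:nonzero} and~\ref{lem:span} provide
$A_i,B_j\in F^{\le D^2}$ with $\Delta_p\neq0$. Each $A_iB_j$ is a product of at most
$2D^2\le8(2d)^{8d-8}$ elements of $F$. By Lemma~\ref{lem:power}, one of the $N^2d=4d^5$
eigenvalues $\lambda_{ijk}$ has height at least
\[
\frac{d^2\log2}{4d^5p}>\frac{\log 2}{32d^7}>\frac1{64d^7}.
\]
Finally $512d^7\le(2d)^8$ for $d\ge2$, so Lemma~\ref{lem:eigen} gives
\[
\hhat(F)>\frac1{512d^7(2d)^{8d-8}}\ge(2d)^{-8d}.\qedhere
\]
\end{proof}

This does not answer Question~\ref{q:poly}, but the only loss that is not polynomial in
$d$ is the word length coming from Lemma~\ref{lem:span}. With $N$ and $p$ as in the last
proof, if $\Delta_p\neq0$ for some $A_i,B_j\in F^{\le n}$, then the same computation gives
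$\hhat(F)>1/(128\,d^7n)$. A polynomial bound for the least such $n$ would therefore give a
positive answer.

\end{document}
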